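\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\begin{document}
\title[Ideals of the infinite Iwahori--Hecke algebra]
{Ideals of the infinite Iwahori--Hecke algebra and the second fundamental theorem at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper determines all complex $q$ for which every two-sided ideal of the infinite Iwahori--Hecke algebra $H_\infty(q)$ is finitely generated. This happens exactly when all $H_p(q)$ are semisimple or $q^2=-1$. When $q^2$ has finite order $\ell\geq3$, the kernel of the $q$-Schur--Weyl action on the tensor powers of $\mathbb{C}^{1|\ell-1}$ is not finitely generated. For $q^2=-1$, we control all ideals by a family of nonstandard $R$-matrices. Moreover, we show that every nonzero ideal contains an antisymmetrizer if and only if $q^2$ has finite order at least $3$.
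\end{abstract}
\maketitle

\section{Introduction}

This paper solves the finite basis problem for the ideals of the Iwahori--Hecke algebra $H_\infty(q)$ of type $A_\infty$ over $\mathbb{C}$. Ideals are two-sided unless otherwise stated.

The algebra $H_\infty(q)=\bigcup_pH_p(q)$ is the degree zero part of Itoh's extension of the tensor algebra (\cite{I}), and it contains the centralizing operators of the $q$-Schur--Weyl duality (\cite{J}) in all degrees at once. Any $R$-matrix of Hecke type on a space $V$ determines an ideal, the union of the kernels of $H_p(q)\to\operatorname{End}(V^{\otimes p})$. A second fundamental theorem of invariant theory gives generators of this ideal. For $V=\mathbb{C}^n$, one antisymmetrizer is enough for any $q$ (\cite{Ha}). For the superspace $\mathbb{C}^{m|n}$ and generic $q$, one idempotent of rectangular shape is enough (\cite{BR}, \cite{Mi}). It is natural to ask whether finitely many relations always suffice.

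Formanek and Lawrence proved that they do for $q=1$ (\cite{FL}), and their argument works whenever all $H_p(q)$ are semisimple. Let $\ell$ be the least positive integer with $[\ell]=0$, where $[k]=q^{k-1}+q^{k-3}+\cdots+q^{1-k}$. We put $\ell=\infty$ if there is no such integer; this is the semisimple case. The answer for all $q$ is as follows.

\begin{theorem}\label{thm:main}\sl
The algebra $H_\infty(q)$ satisfies the ascending chain condition on ideals if and only if $\ell=2$ or $\ell=\infty$.
\end{theorem}

In the remaining cases, the $q$-Schur--Weyl duality itself provides a counterexample.

\begin{theorem}\label{thm:kernel}\sl
Assume that $3\leq\ell<\infty$. Then the kernel of the action of $H_\infty(q)$ on the tensor powers of $\mathbb{C}^{1|\ell-1}$ is not finitely generated. Moreover, the lattice of all subspaces of an infinite-dimensional vector space embeds in the lattice of ideals of $H_\infty(q)$.
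\end{theorem}

The same division of cases appears in a second problem. Kemer proved that, in positive characteristic, every nonzero ideal of the group algebra of $S_\infty$ contains the symmetrizers and the antisymmetrizers of large degree (\cite{K}). We have the following analogue.

\begin{theorem}\label{thm:kemer}\sl
If $3\leq\ell<\infty$, every nonzero ideal of $H_\infty(q)$ contains the socle of $H_p(q)$, and hence the symmetrizer and the antisymmetrizer of degree $p$, for all large $p$. If $\ell=2$ or $\infty$, some nonzero ideal contains no symmetrizer and no antisymmetrizer.
\end{theorem}

Thus the ascending chain condition holds exactly when the analogue of Kemer's theorem fails.

Let us mention some related work at roots of unity and in positive characteristic. The maximal ideals of the modular group algebra of $S_\infty$ and of $H_\infty(q)$ are studied in \cite{BK} and \cite{C}. The prime tensor ideals of quantum tilting modules are classified in \cite{CEO}. Non-noetherian $GL$-algebras in positive characteristic are constructed in \cite{G1} and \cite{G2}. Our results concern arbitrary ideals in characteristic zero.

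\section{Modules and ideals of $H_\infty(q)$}

Let us fix the notation. For $q\in\mathbb{C}^\times$, the algebra $H_p=H_p(q)$ is generated by $t_1,\ldots,t_{p-1}$, subject to the braid relations and $(t_i-q)(t_i+q^{-1})=0$. It has the characters $\triv\colon t_i\mapsto q$ and $\sgn\colon t_i\mapsto-q^{-1}$, which are exchanged by the automorphism $\#\colon t_i\mapsto-t_i^{-1}$. The symmetrizer and the antisymmetrizer are
$$
x_p=\sum_{w\in S_p}q^{l(w)}t_w,\qquad y_p=\sum_{w\in S_p}(-q)^{-l(w)}t_w.
$$
We write $\Ind$ for induction from a parabolic subalgebra.

Let $e_1,\ldots,e_{m+n}$ be the standard basis of $\mathbb{C}^{m|n}$. The generator $t_k$ acts on the $k$th and $(k+1)$st factors of $(\mathbb{C}^{m|n})^{\otimes p}$ by
$$
t\,e_ie_j=
\begin{cases}
q\,e_ie_i,&i=j\leq m,\\
-q^{-1}e_ie_i,&i=j>m,\\
e_je_i,&i>j,\\
e_je_i+(q-q^{-1})e_ie_j,&i<j.
\end{cases}
$$
This is the usual action up to the signs of the basis vectors. Each weight space is induced from $m$ trivial and $n$ sign representations.

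Until Section~\ref{sec:last}, we assume that $\ell<\infty$. Let $H_p^{\mathcal O}$ be the Hecke algebra over $\mathcal O=\mathbb{C}[[\hbar]]$ with parameter $q+\hbar$. Over $F=\mathbb{C}((\hbar))$ it is split semisimple, and its simple modules are the Specht modules $S_F^\lambda$. Given a module with a lift to $\mathcal O$, we call $\lambda$ a \textit{constituent} if $S_F^\lambda$ occurs in the lift after extension to $F$. Projective modules have unique lifts up to isomorphism. We use the following standard facts (see \cite{M}).

\begin{enumerate}
\item[(F1)] The algebra $H_p$ is symmetric. We use the Dipper--James Specht modules: $S^\mu$ is a quotient of $\Ind(\sgn_{\mu'_1}\otimes\sgn_{\mu'_2}\otimes\cdots)$, also over $\mathcal O$. The simple modules are the heads $D^\mu$ of $S^\mu$ for $\ell$-regular $\mu$. The multiplicity of the constituent $\lambda$ in the projective cover $P^\mu$ is $[S^\lambda:D^\mu]$. It is $1$ for $\lambda=\mu$, and $0$ unless $\lambda\trianglelefteq\mu$.
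\item[(F2)] The blocks are determined by $\ell$-cores. The block of a partition which is itself an $\ell$-core is a matrix algebra.
\item[(F3)] The Jucys--Murphy elements $L_1=1$, $L_{i+1}=t_iL_it_i$ act triangularly on $S^\lambda$ in a basis indexed by standard tableaux. The diagonal entry of $L_i$ is $q^{2(b-a)}$, where $(a,b)$ is the node containing $i$. We call $b-a \bmod \ell$ the residue of this node.
\item[(F4)] If $\lambda$ has $k$ rows and $\lambda_1-1\equiv\cdots\equiv\lambda_k-k\pmod\ell$, then $S^\lambda=D^\lambda$. This is a case of the $q$-analogue of Carter's criterion (\cite{JM}).
\end{enumerate}

We also note an elementary fact. If an ideal of $H_p$ does not annihilate a simple module $D$, then it contains every primitive idempotent $e$ belonging to $D$. Indeed, its product with $H_pe$ is not contained in the unique maximal submodule.

Consider the $\ell$-core
$$
\kappa_n=(n^{\ell-1},(n-1)^{\ell-1},\ldots,1^{\ell-1}),
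$$
and let $\varepsilon_n\in H_{|\kappa_n|}$ be its block idempotent.

\begin{lemma}\label{lem:core}\sl
Any nonzero ideal $I$ of $H_\infty(q)$ contains $\varepsilon_n$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $p$ with $I\cap H_p\neq0$. The restriction of $S^{\kappa_n}$ to $H_p$ is projective. It has the constituent $\nu$ with multiplicity $f^{\kappa_n/\nu}$, where $f$ counts standard tableaux. The rows and columns of $\kappa_n$ have length $o(|\kappa_n|)$, so that $f^{\kappa_n/\nu}/f^{\kappa_n}\to f^\nu/p!$ by \cite{VK}.

By (F1), the multiplicity of $P^\mu$ in a projective module is a fixed linear combination of the multiplicities of its constituents. Hence its multiplicity in our restriction, divided by $f^{\kappa_n}$, tends to $\dim D^\mu/p!>0$. Thus $H_p$ acts faithfully on $S^{\kappa_n}$ for large $n$. Then $I$ meets the block of $\kappa_n$ nontrivially, and contains it by (F2).
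\end{proof}

\section{Symmetrizers in a nonzero ideal}

In this section we prove the first assertion of Theorem~\ref{thm:kemer}. We use the Mullineux map $\mathbf m$, defined by $(D^\lambda)^\#=D^{\mathbf m(\lambda)}$. It is computed as follows (\cite{B}). Remove the $\ell$-rims of $\lambda$ successively. If the $j$th rim has $a_j$ nodes and $r_j$ rows, then the $j$th $\ell$-rim of $\mathbf m(\lambda)$ has $a_j$ nodes. It has $a_j-r_j$ rows when $\ell\mid a_j$, and $a_j-r_j+1$ rows otherwise.

\begin{lemma}\label{lem:mullineux}\sl
Put $\lambda_i=N\ell+(k-i)(\ell-1)$ for $1\leq i\leq k$, where $k,N\geq1$. Any projective module with the constituent $\lambda$ has a constituent with $(\ell-1)k$ columns of length at least $N$.
\end{lemma}

\begin{proof}
By (F4), such a module has $P^\lambda$ as a summand. Since $(P^\lambda)^\#=P^{\mathbf m(\lambda)}$, the transpose $\mathbf m(\lambda)'$ is a constituent of $P^\lambda$. Each of the first $N$ $\ell$-rims of $\lambda$ consists of $\ell$ nodes in each of the $k$ rows. Hence each of the first $N$ $\ell$-rims of $\mathbf m(\lambda)$ meets all its $(\ell-1)k$ rows.
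\end{proof}

\begin{proposition}\label{prop:socle}\sl
For $3\leq\ell<\infty$, any nonzero ideal $I$ contains the socle of $H_p$ for all large $p$.
\end{proposition}

\begin{proof}
Take $n$ with $\varepsilon_n\in I$. Consider the indecomposable projective modules, in all degrees, which have no constituent containing the diagram $\kappa_n$. Let $\mathcal Y$ be the set of their constituents. Restrictions of projective modules are projective, so $\mathcal Y$ is closed under taking subdiagrams.

Let $k$ be the number of indices $i$ for which $\lambda_i$ is unbounded on $\mathcal Y$, and define $k'$ similarly using columns. Both are finite, because $\kappa_n\notin\mathcal Y$. All partitions with at most $k$ rows belong to $\mathcal Y$, so Lemma~\ref{lem:mullineux} gives $k'\geq(\ell-1)k$. Twisting all modules by $\#$, we also have $k\geq(\ell-1)k'$. Since $\ell\geq3$, we conclude that $k=k'=0$, and $\mathcal Y$ is finite.

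Thus, for large $p$, we have $\varepsilon_nH_pe\neq0$ for every primitive idempotent $e\in H_p$. Hence $I$ contains the simple socle of each $H_pe$.
\end{proof}

\section{The action on the tensor powers of $\mathbb{C}^{1|\ell-1}$}\label{sec:super}

In this section we prove Theorem~\ref{thm:kernel}. Assume that $\ell\geq3$, and put $r=\ell-1$ and $V=\mathbb{C}^{1|r}$. Let $K_p\subset H_p$ be the annihilator of $V^{\otimes p}$. Then $K=\bigcup_pK_p$ is an ideal with $K\cap H_p=K_p$. We will associate a rational function to each element of $K$, and show that these functions span an infinite-dimensional space.

Put $Y_a=(\mathbb{C}^{0|r})^{\otimes a}$. Its constituents have at most $r$ columns. By \cite{Ha} (twisted by $\#$), its annihilator $J_a$ is generated by $x_\ell$ for $a\geq\ell$ and is zero for $a<\ell$. This also holds over $\mathcal O$, and $J_a^{\mathcal O}$ is spanned by a part of the Murphy basis, so that $J_a=J_a^{\mathcal O}/\hbar J_a^{\mathcal O}$. Put $J=\bigcup_aJ_a$.

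The scalar $\triv(x_\ell)$ vanishes at $\hbar=0$, but it is nonzero in $\mathcal O$. The function $h\mapsto\triv(h)/\triv(x_\ell)$ maps $J_a^{\mathcal O}$ to $\mathcal O$. Reducing it modulo $\hbar$, we obtain a linear map $\varphi\colon J\to\mathbb{C}$ such that
\begin{equation}\label{eq:phi}
\varphi(x_\ell)=1,\qquad\varphi(ghg')=\triv(g)\varphi(h)\triv(g')
\end{equation}
for $h\in J$ and $g,g'\in H_\infty(q)$.

Next, consider the $(H_p,H_a)$-bimodule $Z_{p,a}=\Ind(H_a\otimes\triv_{p-a})$. As a right $H_a$-module, it has a basis $z_c$ indexed by the words $c\in\{0,1\}^p$ with $|c|=c_1+\cdots+c_p=a$. The left action is
$$
t_iz_c=
\begin{cases}
qz_c,&(c_i,c_{i+1})=(0,0),\\
z_ct_{c_1+\cdots+c_i},&(c_i,c_{i+1})=(1,1),\\
z_{s_ic},&(c_i,c_{i+1})=(1,0),\\
z_{s_ic}+(q-q^{-1})z_c,&(c_i,c_{i+1})=(0,1),
\end{cases}
$$
where $s_i$ exchanges the two letters. For $h\in H_p$, write $hz_c=\sum_dz_dh_{dc}$ with $h_{dc}\in H_a$. Since
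\begin{equation}\label{eq:decomposition}
V^{\otimes p}=\bigoplus_{a=0}^p\Ind(Y_a\otimes\triv_{p-a})=\bigoplus_{a=0}^pZ_{p,a}\otimes_{H_a}Y_a,
\end{equation}
we have $h\in K_p$ if and only if all $h_{dc}$ belong to $J$. Let $n(c)$ be the number of pairs $i<j$ with $c_i=0$ and $c_j=1$. For $h\in K_p$, we put
$$
\theta_a^p(h)=\sum_{|c|=|d|=a}q^{n(c)+n(d)}\varphi(h_{dc}),\qquad
\Theta(h)=\frac{\sum_{a=0}^pq^{a(a+1)}\theta_a^p(h)u^a}{\prod_{j=1}^p(1+q^{2j}u)}\in\mathbb{C}(u).
$$

\begin{lemma}\label{lem:theta}\sl
The function $\Theta(h)$ does not depend on $p$, and
$$
\Theta(ghg')=\triv(g)\Theta(h)\triv(g')\qquad\text{for $h\in K$ and $g,g'\in H_\infty(q)$.}
$$
\end{lemma}

\begin{proof}
An element of $H_p$ does not change the last letter of a word of length $p+1$. Separating the two values of this letter, we have
$$
\theta_a^{p+1}(h)=\theta_a^p(h)+q^{2(p+1-a)}\theta_{a-1}^p(h)\qquad\text{for $h\in K_p$.}
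$$
Hence replacing $p$ by $p+1$ multiplies the numerator of $\Theta(h)$ by $1+q^{2(p+1)}u$. This proves the first assertion.

For $g\in H_p$, the vector $(q^{n(c)})_{|c|=a}$ is both a left and a right eigenvector of the matrix $(\triv(g_{dc}))$, with eigenvalue $\triv(g)$. Indeed, for $g=t_i$ this is immediate from the formulas above. The second assertion now follows from (\ref{eq:phi}).
\end{proof}

To produce elements of $K$, we study the trivial composition factors of $V^{\otimes p}$. Call a standard tableau \textit{consecutive} if each entry $i$ lies in a node of residue $i-1$. For an $H_p$-module $X$, let $X^0$ be the simultaneous generalized eigenspace of the $L_i$ for the eigenvalues $q^{2(i-1)}$. The functor $X\mapsto X^0$ is exact and does not kill $\triv$. By (F3), $\dim(S^\lambda)^0$ is the number of consecutive tableaux of shape $\lambda$.

\begin{lemma}\label{lem:tableaux}\sl
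Let $p=r+\ell w$, and let $\lambda\vdash p$ satisfy $\lambda_2\leq r$. If $\lambda$ has a consecutive tableau, then $\lambda=\lambda(i)$ for some $0\leq i\leq w$, where
$$
\lambda(i)=(p-\ell i,\,r^j,\,c),\qquad rj+c=\ell i,\quad0\leq c<r.
$$
Moreover, $\lambda(i)$ has at most $\binom wi$ consecutive tableaux.
\end{lemma}

\begin{proof}
The first $r$ entries must lie in the first row. Suppose that we have reached a shape $(b,r^j,c)$ with $b\equiv-1$ and $rj+c\equiv0\pmod\ell$, so that $c\equiv j$. The next $\ell$ nodes have residues $-1,0,\ldots,\ell-2$, in this order. The nodes available under the condition $\lambda_2\leq r$ are $(1,b+1)$ and $(j+2,c+1)$, both of residue $-1$, and, if $c>0$, the node $(j+3,1)$ of residue $\ell-2-c\not\equiv-1$.

Suppose that we first add $(1,b+1)$. Then row $j+2$ cannot grow during these $\ell$ steps. The only way to leave the first row is to add $(j+3,1)$. After that, the first row and the node $(j+4,1)$ require the residues $\ell-2-c$ and $\ell-3-c$, which have already been used. The remaining $c$ nodes would all lie in row $j+3$, making it longer than row $j+2$. Hence all $\ell$ nodes lie in the first row.

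Suppose that we first add $(j+2,c+1)$. Then the first row cannot grow. The residues up to $\ell-3-c$ must complete row $j+2$ to length $r$, and the remaining $c+1$ nodes must go to row $j+3$. The new shape is $(b,r^{j+1},c+1)$.

Thus each of the $w$ groups of $\ell$ entries is placed in one of two ways, and the assertion follows.
\end{proof}

\begin{lemma}\label{lem:multiplicity}\sl
We have $[S^{\lambda(i)}:\triv]=1$.
\end{lemma}

\begin{proof}
Put $a=\ell i$ and $b=p-a$. The trivial module is a module over $H_a/J_a$, which acts faithfully on $Y_a$. Hence it is a composition factor of some $S^\beta$ with $\beta\vdash a$ and $\beta_1\leq r$. Thus $M=\Ind(\triv_a\otimes\triv_b)$ is a subquotient of $X=\Ind(S^\beta\otimes\triv_b)$.

By Pieri's rule, each constituent $\lambda$ of $X$ occurs once and satisfies $\lambda_2\leq r$ and $b\leq\lambda_1\leq b+r$. By Lemma~\ref{lem:tableaux}, only $\lambda(i)$ can contribute to $X^0$, and $\dim X^0\leq\binom wi$.

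On the other hand, $M$ has the constituents $(p-\ell k,\ell k)$ for $0\leq k\leq\min(i,w-i)$. Put the first $r$ entries in the first row, and put each following group of $\ell$ entries in the first or second row according to a ballot sequence. This gives $\binom wk-\binom w{k-1}$ consecutive tableaux of this shape. Summing over $k$, we have $\dim M^0\geq\binom wi$. Therefore $\dim X^0=\dim M^0>0$, and
$$
[S^{\lambda(i)}:\triv]=[X:\triv]=[M:\triv].
$$

Finally, since $p\equiv-1$, the partition $(p-k,k)$ has the same core as $(p)$ only if $\ell\mid k$. In that case its Specht module is $D^{(p-k,k)}$ by (F4). Hence $[M:\triv]=1$.
\end{proof}

Let $e\in H_p$ be a primitive idempotent with $\triv(e)=1$.

\begin{proposition}\label{prop:corner}\sl
Assume that $p\equiv-1\pmod\ell$. Any $h\in eH_pe$ with $\triv(h)=0$ belongs to $K_p$.
\end{proposition}

\begin{proof}
Lift $e$ to an idempotent $\tilde e\in H_p^{\mathcal O}$, so that $\dim_F\tilde eS_F^\lambda=[S^\lambda:\triv]$. Consider a summand $X=\Ind(Y_{p-b}\otimes\triv_b)$ of (\ref{eq:decomposition}) and its natural lift $X^{\mathcal O}$. Its constituents satisfy $\lambda_2\leq r$ and $b\leq\lambda_1\leq b+r$. By Lemmas~\ref{lem:tableaux} and~\ref{lem:multiplicity}, at most one of them has $\tilde eS_F^\lambda\neq0$, and this space is then one-dimensional. Hence $\tilde eH_p^{\mathcal O}\tilde e$ acts on $\tilde eX^{\mathcal O}$ by scalars, and $eH_pe$ acts on $eX$ by scalars. The element $h$ lies in the maximal ideal of the local algebra $eH_pe$. It is therefore nilpotent, and acts as zero.
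\end{proof}

\begin{lemma}\label{lem:small}\sl
Assume that $p\geq2a+\ell$. If a composition factor $D$ of the left module $Z_{p,a}$ is annihilated by $x_\ell$, then $D$ is trivial.
\end{lemma}

\begin{proof}
Since $\ell\geq3$, we have the idempotents $\pi_i=(q-t_i)/[2]$. Put $\Pi_j=\pi_{p-1}\pi_{p-3}\cdots\pi_{p-2j+1}$. Among $a+1$ disjoint pairs of letters of a word $c$ with $|c|=a$, one is $(0,0)$. Hence $\Pi_{a+1}Z_{p,a}=0$.

Take the largest $j\leq a$ with $\Pi_jD\neq0$. The $H_{p-2j}$-module $\Pi_jD$ is annihilated by $\pi_{p-2j-1}$, and so by its conjugates $\pi_i$ with $i<p-2j$. In particular, there is $0\neq v\in D$ with $t_iv=qv$ for $i<\ell$.

The module $H_{\ell+1}v$ is a quotient of
$$
\Ind_{H_\ell}^{H_{\ell+1}}\triv=\triv\oplus S^{(\ell,1)},
$$
where $S^{(\ell,1)}$ is simple and projective by (F2). If $v_0$ is the canonical generator of this induced module, we have $x_\ell t_\ell v_0\neq0$, because $[1][2]\cdots[\ell-1]\neq0$. Thus $x_\ell$ does not annihilate $S^{(\ell,1)}$. It follows that $H_{\ell+1}v$ is trivial, that is, $t_\ell v=qv$.

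The shifts of $x_\ell$ are conjugate to $x_\ell$, so they also annihilate $D$. Repeating the argument with shifted generators, we obtain $t_iv=qv$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\textsl{\ref{thm:kernel}}]
Let $p>\ell$ satisfy $p\equiv-1\pmod\ell$. Decompose $1\in H_p$ into orthogonal primitive idempotents, and group them as $1=e+f+g$. Here $e$ belongs to $\triv$, the idempotent $f$ collects those belonging to the other simple modules annihilated by $x_\ell$, and $g$ collects the rest. Then $g\in J$, and $\varphi(g)=\triv(g)\varphi(g)=0$.

The kernel of $\triv$ is generated by the idempotents $\pi_i$. They vanish in the local algebra $H_p/H_p(1-e)H_p$, so this kernel equals $H_p(f+g)H_p$. Thus we can write
$$
ex_\ell e=h+h',\qquad h\in eH_pfH_pe,\quad h'\in eH_pgH_pe.
$$
Here $h'\in J$ and $\varphi(h')=0$. Hence $h\in J$ and $\varphi(h)=1$. By Proposition~\ref{prop:corner}, we have $h\in K_p$. Since $\theta_p^p(h)=\varphi(h)=1$, we have $\Theta(h)\neq0$.

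By Lemma~\ref{lem:small}, $f$ annihilates $Z_{p,a}$ for $2a+\ell\leq p$. So does $h$, and $\theta_a^p(h)=0$ for these $a$. Therefore $\Theta(h)$ vanishes at $u=0$ to order greater than $(p-\ell)/2$. As $p$ is arbitrarily large, $\Theta(K)$ is infinite-dimensional.

By Lemma~\ref{lem:theta}, the image under $\Theta$ of any set of generators of $K$ spans $\Theta(K)$. Hence $K$ is not finitely generated. The same lemma shows that $\Theta^{-1}(E)$ is an ideal for every subspace $E\subset\Theta(K)$, which gives the embedding of lattices.
\end{proof}

\section{The case $q^2=-1$}\label{sec:two}

In this section we assume that $\ell=2$. Then $\triv=\sgn$ and $x_p=y_p$. The elements $\sigma_i=q^{-1}t_i$ satisfy $(\sigma_i-1)^2=0$.

Let $U$ have a basis $a,b$, and define $\sigma\in\operatorname{End}(U\otimes U)$ by
$$
\sigma(aa)=aa+bb,\quad\sigma(ab)=2ab-ba,\quad\sigma(ba)=ab,\quad\sigma(bb)=bb.
$$
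We have $(\sigma-1)^2=0$. Without the term $bb$ in $\sigma(aa)$, these formulas give the usual action on $\bigoplus\Ind(\triv\otimes\triv)$. Thus, to check the braid relation, it suffices to compare the terms in which the number of letters $b$ increases. For both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$, these terms are
$$
aaa\mapsto3abb-bab+bba,\quad aab\mapsto3bbb,\quad aba\mapsto bbb,\quad baa\mapsto bbb.
$$
Hence $U^{\otimes p}$ is an $H_p$-module. Up to equivalence, $\sigma$ is one of the two-dimensional solutions of the Yang--Baxter equation classified in \cite{Hi}.

Next, let $W=U_1\oplus\cdots\oplus U_k$ be a sum of copies of $U$. We use $\sigma$ on each $U_i\otimes U_i$, and for $v\in U_i$ and $w\in U_j$ we put
$$
\sigma(vw)=wv\quad(i>j),\qquad\sigma(vw)=2vw-wv\quad(i<j).
$$
These are the formulas for the action on induced modules in terms of minimal coset representatives, so that
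\begin{equation}\label{eq:W}
W^{\otimes p}\cong\bigoplus_{m_1+\cdots+m_k=p}\Ind(U^{\otimes m_1}\otimes\cdots\otimes U^{\otimes m_k}).
\end{equation}

\begin{proposition}\label{prop:projective}\sl
The module $W^{\otimes p}$ is projective. It has $P^\mu$ as a summand for every strict partition $\mu\vdash p$ with at most $k$ rows.
\end{proposition}

\begin{proof}
Since $\sigma-1$ has rank two on $U\otimes U$, this module is free over $H_2$. Hence $U^{\otimes m}$ is free over the parabolic subalgebra $H_2^{\otimes\lfloor m/2\rfloor}$. In characteristic zero, every $H_m$-module is projective relative to this subalgebra (\cite{D}). Thus $U^{\otimes m}$ is projective, and so is $W^{\otimes p}$ by (\ref{eq:W}).

Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Q}$, with the notation of \cite{Mac}. The map $d\colon s_\lambda\mapsto[S^\lambda]$ is a ring homomorphism from $\Lambda$ onto the sum of the rational Grothendieck groups of the $H_p$. Its kernel contains all $h_m-e_m$, and hence all even power sums. There are as many strict partitions of $p$ as partitions into odd parts, so the even power sums generate the kernel.

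For a projective module $P$, let $\operatorname{ch}P\in\Lambda$ be the sum of the $s_\lambda$ over its constituents, counted with multiplicity. By (F1), the $\operatorname{ch}P^\mu$ form a basis of $(\ker d)^\perp$. This is the subring $\Gamma$ generated by the odd power sums, and $d$ is injective on it.

Filter $U^{\otimes m}$ by the number of letters $b$. Since $\triv=\sgn$, its class is $d(Q_m)$, where $Q_m=\sum_{i+j=m}h_ie_j\in\Gamma$. Hence $\operatorname{ch}U^{\otimes m}=Q_m$, and the summands of (\ref{eq:W}) have the characters $Q_{m_1}\cdots Q_{m_k}$.

If $\mu$ has $j\leq k$ rows, Schur's function $Q_\mu$ is a linear combination of these products, and $2^{-j}Q_\mu$ is $s_\mu$ plus terms lower in the dominance order (\cite[III.8]{Mac}). By (F1), $\operatorname{ch}P^\mu$ has a nonzero coefficient in $Q_\mu$. It therefore has a nonzero coefficient in one of the products.
\end{proof}

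The other projective modules can be discarded by the following lemma.

\begin{lemma}\label{lem:rows}\sl
If $\mu$ is a strict partition with exactly $n$ rows, then $\varepsilon_nD^\mu\neq0$.
\end{lemma}

\begin{proof}
We have $\kappa_n=(n,n-1,\ldots,1)$, and $\nu=\mu-\kappa_n$ is a partition. The columns of $\mu$ are those of $\kappa_n$ together with those of $\nu$. By (F1), the Specht module $S^\mu$ over $\mathcal O$ is generated by a sign vector $v$ for the parabolic subalgebra of the composition $(\kappa_n',\nu')$.

Over $F$, the module generated by $v$ under $H_{|\kappa_n|}\otimes H_{|\nu|}$ involves only $S_F^\alpha\otimes S_F^\beta$ with $\alpha\trianglelefteq\kappa_n$ and $\beta\trianglelefteq\nu$. Such a module occurs in $S_F^\mu$ only if $\mu\trianglelefteq\alpha+\beta$, which forces $\alpha=\kappa_n$. Thus $\varepsilon_nv=v$. The image of $v$ in $D^\mu$ is nonzero, and the assertion follows.
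\end{proof}

Now consider the Faddeev--Reshetikhin--Takhtajan algebra of $\sigma$ (\cite{FRT}):
$$
A=\bigoplus_{p\geq0}(W^*)^{\otimes p}\otimes_{H_p}W^{\otimes p}.
$$
Its multiplication is concatenation. Equivalently, $A$ is the quotient of the tensor algebra of $W^*\otimes W$ by the quadratic relations $\xi\sigma\otimes v=\xi\otimes\sigma v$.

\begin{lemma}\label{lem:noetherian}\sl
The graded right ideals of $A$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
Let $e_{2i-1},e_{2i}$ be the basis $a,b$ of $U_i$. Give $e_i$ the weight $i$ and $e_i^*$ the weight $-i$. Write $\sigma=\sigma^{(0)}+\sigma^{(1)}$, where $\sigma^{(1)}$ consists of the terms $aa\mapsto bb$. On both $W\otimes W$ and its dual, $\sigma^{(0)}$ preserves the weight and $\sigma^{(1)}$ raises it by two.

Hence the associated graded algebra of $A$ for the decreasing filtration by weight satisfies the relations defined by $\sigma^{(0)}$. In terms of $c_{ij}=e_i^*\otimes e_j$, these relations are, for $i<i'$ and $j<j'$,
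\begin{align*}
c_{ij'}c_{ij}&=c_{ij}c_{ij'},&c_{i'j}c_{ij}&=-c_{ij}c_{i'j},\\
c_{i'j}c_{ij'}&=-c_{ij'}c_{i'j},&c_{i'j'}c_{ij}&=c_{ij}c_{i'j'}-2c_{ij'}c_{i'j}.
\end{align*}
(In the first line, the unrepeated index is the only one restricted.) They define the Dipper--Donkin quantum matrix algebra with parameter $-1$ (\cite{DD}). This is an iterated skew polynomial ring, and hence noetherian. Since the filtration is finite in each degree, the assertion follows.
\end{proof}

\begin{proposition}\label{prop:two}\sl
For $\ell=2$, the ideals of $H_\infty(q)$ satisfy the ascending chain condition.
\end{proposition}

\begin{proof}
It suffices to consider the ideals containing a fixed nonzero ideal $I_0$. By Lemmas~\ref{lem:core} and~\ref{lem:rows}, there is $k$ such that $I_0$ contains every primitive idempotent belonging to a $D^\mu$ with more than $k$ rows. Define $W$ and $A$ with this $k$. For an ideal $I\supset I_0$, put $I_p=I\cap H_p$, and let
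$$
\widetilde I=\bigoplus_{p\geq0}\operatorname{span}\{\xi\otimes hv\mid\xi\in(W^*)^{\otimes p},\ h\in I_p,\ v\in W^{\otimes p}\}.
$$
This is a graded right ideal of $A$.

Suppose that $I_0\subset I\subsetneq I'$. Then $e'I_pe\neq e'I'_pe$ for some $p$ and some primitive idempotents $e,e'\in H_p$. Neither idempotent lies in $I_0$. By Proposition~\ref{prop:projective}, $H_pe$ is a summand of $W^{\otimes p}$, and $e'H_p\cong(H_pe')^*$ is a summand of $(W^*)^{\otimes p}$. Thus $e'H_p\otimes_{H_p}H_pe=e'H_pe$ is a direct summand of the degree $p$ part of $A$. The projections of $\widetilde I$ and $\widetilde{I'}$ to this summand are $e'I_pe$ and $e'I'_pe$. Hence $\widetilde I\subsetneq\widetilde{I'}$, and Lemma~\ref{lem:noetherian} completes the proof.
\end{proof}

\section{The ascending chain condition}\label{sec:last}

We can now complete the proofs of the remaining two theorems.

\begin{proof}[Proof of Theorem~\textsl{\ref{thm:main}}]
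The cases $3\leq\ell<\infty$ and $\ell=2$ are Theorem~\ref{thm:kernel} and Proposition~\ref{prop:two}. For $\ell=\infty$ we repeat the argument of \cite{FL}. All $H_p$ are semisimple, so an ideal is determined by the set of partitions whose blocks it contains. This set is closed under adding nodes. Partitions are well-quasi-ordered by inclusion, and hence every ascending chain of such sets stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem~\textsl{\ref{thm:kemer}}]
The first assertion is Proposition~\ref{prop:socle}, because $x_p$ and $y_p$ span simple left ideals of $H_p$. For $\ell=\infty$, we can take the ideal $\ker(\triv)\cap\ker(\sgn)$.

For $\ell=2$, take the kernel of the action on the tensor powers of $U$. It is nonzero, since $p!>4^p$ for large $p$. The module $U^{\otimes p}$ is projective and contains the trivial submodule $\mathbb{C}b^{\otimes p}$, so it has the projective cover $H_pe$ of $\triv$ as a summand. As $x_pe=x_p\neq0$, the element $x_p=y_p$ does not lie in the kernel.
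\end{proof}

\begin{remark}
For $3\leq\ell<\infty$, the chain condition fails already in the ordinary $q$-Schur--Weyl duality. If $p\geq(\ell-1)^2+2$, each weight space of $(\mathbb{C}^{1|\ell-1})^{\otimes p}$ is induced from a product containing either $\triv_b$ with $b\geq2$ or $\sgn_m$ with $m\geq\ell$. Hence $y_p\in K$. By \cite{Ha}, the algebra $H_\infty(q)/K$ is thus a quotient of the image of $H_\infty(q)$ on the tensor powers of $\mathbb{C}^n$ for $n=p-1$. Moreover $\Theta(y_p)=0$, since $t_1y_p=-q^{-1}y_p$. Therefore all the ideals $\Theta^{-1}(E)$ give distinct ideals of this image.
\end{remark}

For $\ell=2$ or $\infty$, Theorem~\ref{thm:main} gives a finite second fundamental theorem for every $R$-matrix of Hecke type. For the other values of $\ell$, we have not determined all pairs $(m,n)$ for which the kernel associated with $\mathbb{C}^{m|n}$ is finitely generated.

\end{document}
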